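\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\Mn}{\mathbb{M}^{n\times n}}
\newcommand{\Ms}{\mathbb{M}_{\operatorname{sym}}^{n\times n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QC}{\mathcal{Q}}

\begin{document}

\title{A Short Proof that $2$-Quasiconvexity Reduces to Quasiconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of a theorem of Dal Maso, Fonseca, Leoni, and Morini: a strictly $2$-quasiconvex function whose gradient satisfies a Lipschitz condition of $p$-growth type, $p>1$, extends from the symmetric matrices to a $1$-quasiconvex function with $p$-growth. One construction serves for all $p$, and it has to be estimated only at symmetric matrices. The only results used without proof are the Calder\'{o}n--Zygmund inequality and Dacorogna's formula for the quasiconvex envelope.
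\end{abstract}

\section{Introduction}

Energies depending on second derivatives occur in models of phase transitions, micromagnetics, and image segmentation. Their lower semicontinuity is governed by the notion of $2$-quasiconvexity, due to Meyers \cite{M}. Let $Q:=(0,1)^{n}$, let $\Mn$ be the space of real $n\times n$ matrices with the Euclidean norm, and let $\Ms$ be the subspace of symmetric matrices. A function $f:\Ms\to\R$ is \textit{$2$-quasiconvex} if
\[
f(A)\leq\int_{Q}f(A+\nabla^{2}u)\,dx\qquad\forall A\in\Ms,\ \forall u\in C_{c}^{2}(Q),
\]
and a function $F:\Mn\to\R$ is \textit{$1$-quasiconvex} if
\[
F(B)\leq\int_{Q}F(B+\nabla\varphi)\,dx\qquad\forall B\in\Mn,\ \forall\varphi\in C_{c}^{1}(Q;\R^{n}).
\]
Much more is known about the second class, which explains the interest of the following question.

\begin{enumerate}
\item[\textbf{(Q)}] \textit{Which $2$-quasiconvex functions have a $1$-quasiconvex extension to $\Mn$?}
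\end{enumerate}

M\"{u}ller and \v{S}ver\'{a}k \cite[Lemma 4.2]{MS} found an extension when $n=2$ and $f$ is smooth and strictly $2$-quasiconvex, with bounded second derivatives. Dal Maso, Fonseca, Leoni, and Morini \cite{DFLM} treated every dimension and every growth exponent $p>1$, and Cagnetti \cite{Cag} carried their result over to derivatives of any order. Some hypothesis on $f$ is needed: Cassese \cite{Cas} has recently shown that an extension may fail to exist, already for $n=2$.

The aim of this paper is to give a short proof of the main result of \cite{DFLM}, which reads as follows. (Here and below, a product of the form $0^{p-2}\cdot0$ is understood to be $0$.)

\begin{theorem}\label{main}
Let $p>1$, $\mu\geq0$, and $L\geq\nu>0$. Suppose that $f\in C^{1}(\Ms)$ has these two properties:
\begin{enumerate}
\item[(a)] for all $A\in\Ms$ and $u\in C_{c}^{2}(Q)$,
\[
\int_{Q}\left[f(A+\nabla^{2}u)-f(A)\right]dx\geq\nu\int_{Q}\left(\mu^{2}+|A|^{2}+|\nabla^{2}u|^{2}\right)^{\frac{p-2}{2}}|\nabla^{2}u|^{2}\,dx;
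\]
\item[(b)] for all $A,S\in\Ms$,
\[
|\nabla f(A+S)-\nabla f(A)|\leq L\left(\mu^{2}+|A|^{2}+|S|^{2}\right)^{\frac{p-2}{2}}|S|.
\]
\end{enumerate}
Then $f$ is the restriction to $\Ms$ of a $1$-quasiconvex function $F:\Mn\to\R$ such that $|F(B)|\leq c_{f}(1+|B|^{p})$ for some constant $c_{f}$ and all $B\in\Mn$.
\end{theorem}

Write $B^{s}$ and $B^{a}$ for the symmetric and antisymmetric parts of $B$. For every $p>1$ our extension $F$ is the quasiconvex envelope of
\begin{equation}\label{G}
G(B):=f(B^{s})+\beta h(B),\qquad h(B):=(\mu+|B|)^{p-1}|B^{a}|,
\end{equation}
where $\beta$ depends only on $n$, $p$, $\nu$, and $L$.

The ideas of penalizing $B^{a}$ and of splitting the test function by the Helmholtz decomposition come from \cite{MS}. The use of a Korn-type inequality in $L^{p}$ and of a quasiconvex envelope comes from \cite{DFLM}. In that paper the penalized integrand is estimated at \textit{every} matrix. This requires convex penalties with precise second order bounds, different constructions for $p<2$ and $p\geq2$, and a weighted Korn-type inequality when $p<2$. Altogether the proof rests on ten auxiliary lemmas.

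The point of the present proof is that it is enough to estimate $G$ at \textit{symmetric} matrices, because an envelope which is finite at the origin automatically inherits a two-sided growth bound (Lemma \ref{envelope}). At a symmetric matrix the penalty vanishes, so it never has to be expanded, and only its size matters. We may therefore use the function $h$ in (\ref{G}), which need be neither convex nor differentiable. The estimates for convex penalties and the weighted Korn-type inequality are then no longer needed. Unlike \cite{DFLM}, we do not obtain a closed formula for $F$ when $p\geq2$.

The same method gives, in a few more lines, the approximation result \cite[Theorem 1.2]{DFLM}, on which the lower semicontinuity theorems of that paper are based.

\begin{theorem}\label{approx}
Let $p>1$, $\mu\geq0$, $\nu>0$, and $M>0$. Suppose that $f:\Ms\to\R$ is continuous, has property (a), and satisfies $|f(A)|\leq M(1+|A|^{p})$ for all $A\in\Ms$. Then on $\Ms$ the function $f$ is the pointwise limit of a nondecreasing sequence of $1$-quasiconvex functions $F_{k}:\Mn\to\R$ with $|F_{k}(B)|\leq c_{k}(1+|B|^{p})$, where $c_{k}$ depends only on $k$, $n$, $p$, $\mu$, $\nu$, and $M$.
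\end{theorem}

Section \ref{auxiliary} contains three standard facts, with their proofs. The theorems are proved in Section \ref{proofs}.

\section{Auxiliary results}\label{auxiliary}

We rely on two classical results. The first is the \textit{Calder\'{o}n--Zygmund inequality} \cite[Corollary 9.10]{GT}: for $1<r<\infty$,
\begin{equation}\label{CZ}
\int_{Q}|\nabla^{2}w|^{r}\,dx\leq C_{n,r}\int_{Q}|\Delta w|^{r}\,dx\qquad\forall w\in C_{c}^{\infty}(Q).
\end{equation}
To state the second, for a continuous function $G:\Mn\to\R$ we set
\[
\QC G(B):=\inf\left\{\int_{Q}G(B+\nabla\varphi)\,dx:\ \varphi\in C_{c}^{\infty}(Q;\R^{n})\right\}\in[-\infty,G(B)].
\]
\textit{Dacorogna's formula} \cite[Theorem 6.9]{D} says that, if $G$ is bounded from below, then $\QC G$ is the greatest $1$-quasiconvex function below $G$. (By approximation, smooth and Lipschitz test functions give the same infimum.)

We first pass from compactly supported to periodic test functions. Periodicity always refers to the lattice $\mathbb{Z}^{n}$.

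\begin{lemma}\label{periodic}
Let $H:\Ms\to\R$ be continuous. If $\int_{Q}H(\nabla^{2}u)\,dx\geq0$ for all $u\in C_{c}^{\infty}(Q)$, then the same is true for all smooth periodic $u$. In particular, (a) and (\ref{CZ}) hold for smooth periodic functions.
\end{lemma}

\begin{proof}
Take $\eta_{k}\in C_{c}^{\infty}(Q)$ equal to $1$ on $(\frac1k,1-\frac1k)^{n}$, with $|\nabla^{j}\eta_{k}|\leq Ck^{j}$ for $j=0,1,2$, and put $u_{k}(x):=k^{-2}\eta_{k}(x)u(kx)$. The Hessians $\nabla^{2}u_{k}$ are uniformly bounded and agree with $(\nabla^{2}u)(kx)$ outside a subset of $Q$ of measure at most $2n/k$. Hence $\int_{Q}H(\nabla^{2}u_{k})\,dx\to\int_{Q}H(\nabla^{2}u)\,dx$.
\end{proof}

Next comes the Helmholtz decomposition with its $L^{r}$ estimate (compare \cite[Lemmas 2.1 and 2.2]{DFLM}).

\begin{lemma}\label{korn}
For every smooth periodic $\varphi:\R^{n}\to\R^{n}$ there is a smooth periodic $u:\R^{n}\to\R$ such that
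\[
\int_{Q}|\nabla\varphi-\nabla^{2}u|^{r}\,dx\leq\gamma_{r}\int_{Q}|(\nabla\varphi)^{a}|^{r}\,dx\qquad\forall r\in(1,\infty),
\]
where $\gamma_{r}$ depends only on $n$ and $r$.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ has mean zero, so that $\varphi=\Delta v$ with $v$ smooth and periodic. Put $u:=\operatorname{div}v$ and $w_{ij}:=\partial_{j}v_{i}-\partial_{i}v_{j}$. Then
\[
\partial_{k}\varphi_{i}-\partial_{k}\partial_{i}u=\sum_{j}\partial_{k}\partial_{j}w_{ij},\qquad\Delta w_{ij}=\partial_{j}\varphi_{i}-\partial_{i}\varphi_{j},
\]
and it suffices to apply (\ref{CZ}) to each $w_{ij}$.
\end{proof}

The last lemma replaces all estimates at nonsymmetric matrices. The principle behind it is well known; see, e.g., \cite[Section 6]{GK} for its use in connection with Korn's inequality.

\begin{lemma}\label{envelope}
Let $G:\Mn\to\R$ be continuous, with $G(B)\leq K(1+|B|^{p})$ for some $K>0$ and all $B$. If $\QC G(0)\geq-K$, then $\QC G$ is real valued and $1$-quasiconvex, and $|\QC G(B)|\leq C_{n,p}K(1+|B|^{p})$ for all $B$.
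\end{lemma}

\begin{proof}
The $1$-quasiconvex functions $\QC(\max\{G,-j\})$ decrease to $\QC G$ as $j\to\infty$. By monotone convergence, $\QC G$ satisfies the quasiconvexity inequality, with values in $[-\infty,\infty)$. Fix $\eta\in C_{c}^{\infty}(Q)$ equal to $1$ on $(\frac14,\frac34)^{n}$, and test this inequality at the origin with $\varphi(x):=\eta(x)Bx$. We have $\nabla\varphi=B$ on the smaller cube and $|\nabla\varphi|\leq C_{n}|B|$ everywhere. Since $\QC G\leq G$, we get
\[
-K\leq\int_{Q}\QC G(\nabla\varphi)\,dx\leq2^{-n}\QC G(B)+K\left(1+C_{n}^{p}|B|^{p}\right).
\]
This is the required lower bound. The upper bound follows from $\QC G\leq G$.
\end{proof}

\section{Proofs}\label{proofs}

Both proofs use the following notation. Given $A\in\Ms$ and $\varphi\in C_{c}^{\infty}(Q;\R^{n})$, extend $\varphi$ periodically, take $u$ from Lemma \ref{korn}, and set
\[
X:=\nabla^{2}u,\qquad Z:=\nabla\varphi-\nabla^{2}u,\qquad B:=A+\nabla\varphi=A+X+Z.
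\]
Then $B^{s}=A+X+Z^{s}$ and $B^{a}=(\nabla\varphi)^{a}=Z^{a}$. Moreover, $Z$ has mean zero on $Q$, and
\begin{equation}\label{K}
\int_{Q}|Z|^{r}\,dx\leq\gamma_{r}\int_{Q}|B^{a}|^{r}\,dx\qquad\forall r\in(1,\infty).
\end{equation}
Finally, put $m:=(\mu^{2}+|A|^{2})^{1/2}$ and $\omega(t):=(m^{2}+t^{2})^{\frac{p-2}{2}}t$ for $t\geq0$. By (a) and Lemma \ref{periodic},
\begin{equation}\label{gain}
\int_{Q}\left[f(A+X)-f(A)\right]dx\geq\nu\int_{Q}\omega(|X|)|X|\,dx.
\end{equation}

\medskip

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ and $h$ be as in (\ref{G}). We shall find $\beta>0$, independent of $A$ and $\varphi$, such that
\begin{equation}\label{claim}
\int_{Q}\left[f(B^{s})+\beta h(B)\right]dx\geq f(A).
\end{equation}
This is enough. Indeed, since $G=f$ on $\Ms$, it shows that $F:=\QC G$ coincides with $f$ there, and in particular $F(0)$ is finite. By (b) with $A=0$, the function $f$ has $p$-growth, hence so does $G$, and Lemma \ref{envelope} gives the remaining properties of $F$.

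Below, the constants $c_{i}$ depend only on $n$, $p$, $\nu$, and $L$.

\smallskip
\noindent\textbf{Step 1:} We estimate the term containing $f$. Writing $\omega(t)$ as the product of $(m^{2}+t^{2})^{(p-1)/2}$ and $t/(m^{2}+t^{2})^{1/2}$, we see that $\omega$ is nondecreasing and that $\omega(\lambda t)\leq\lambda^{p}\omega(t)$ for $\lambda\geq1$. This yields an inequality of Young type, familiar from the theory of shifted $N$-functions \cite{DE}:
\begin{equation}\label{young}
L\,\omega(s+t)\,t\leq\frac{\nu}{2}\,\omega(s)s+c_{1}\,\omega(t)t\qquad\forall s,t\geq0.
\end{equation}
To check it, let $\delta:=\nu/(2^{p+1}L)\leq1$. If $t\leq\delta s$, the left-hand side is at most $L\delta\,\omega(2s)s\leq\frac{\nu}{2}\omega(s)s$. Otherwise it is at most $L\,\omega(2t/\delta)t\leq L(2/\delta)^{p}\omega(t)t$.

Condition (b) says that $|\nabla f(A+S)-\nabla f(A)|\leq L\,\omega(|S|)$. Therefore
\begin{align*}
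f(B^{s})-f(A+X)-\nabla f(A)\cdot Z^{s}&=\int_{0}^{1}\left[\nabla f(A+X+\tau Z^{s})-\nabla f(A)\right]\cdot Z^{s}\,d\tau\\
&\geq-L\,\omega(|X|+|Z|)\,|Z|.
\end{align*}
Integrate over $Q$, where the linear term has mean zero, add (\ref{gain}), and use (\ref{young}). The result is
\begin{equation}\label{step1}
\int_{Q}\left[f(B^{s})-f(A)\right]dx\geq\frac{\nu}{2}\int_{Q}\omega(|X|)|X|\,dx-c_{1}\int_{Q}\omega(|Z|)|Z|\,dx.
\end{equation}

\smallskip
\noindent\textbf{Step 2:} We absorb the last integral. Since $|B^{a}|^{p}\leq h(B)$, (\ref{K}) gives
\begin{equation}\label{Kp}
\int_{Q}|Z|^{p}\,dx\leq\gamma_{p}\int_{Q}h(B)\,dx.
\end{equation}
If $p\leq2$, then $\omega(t)t\leq t^{p}$, and (\ref{claim}) follows at once with $\beta:=c_{1}\gamma_{p}$.

If $p>2$, then $t^{p}\leq\omega(t)t\leq2^{p}(m^{p-2}t^{2}+t^{p})$. Hence (\ref{step1}) and (\ref{K}) with $r=2$ give
\begin{equation}\label{step2}
\int_{Q}\left[f(B^{s})-f(A)\right]dx\geq\int_{Q}\left[\frac{\nu}{2}|X|^{p}-c_{2}m^{p-2}|B^{a}|^{2}-c_{2}|Z|^{p}\right]dx.
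\end{equation}
Now $m\leq(\mu+|B|)+|X|+|Z|$, while $|B^{a}|$ is bounded both by $\mu+|B|$ and by $|Z|$. So, by Young's inequality,
\begin{align*}
c_{2}m^{p-2}|B^{a}|^{2}&\leq3^{p-2}c_{2}\left(h(B)+|X|^{p-2}|Z|^{2}+|Z|^{p}\right)\\
&\leq\frac{\nu}{2}|X|^{p}+c_{3}\left(h(B)+|Z|^{p}\right).
\end{align*}
Inserting this in (\ref{step2}) and using (\ref{Kp}), we obtain (\ref{claim}) with $\beta:=c_{3}+(c_{2}+c_{3})\gamma_{p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
A continuous $2$-quasiconvex function is convex in each direction $a\otimes a$ (see \cite{FM}), and $\Ms$ has a basis of such matrices. The standard estimate for separately convex functions with $p$-growth \cite[Proposition 2.32]{D} then gives
\[
|f(S+T)-f(S)|\leq C(1+|S|+|T|)^{p-1}|T|\qquad\forall S,T\in\Ms,
\]
with $C=C(n,p,M)$. Let $\varepsilon_{k}:=\nu/(2k)$. By Young's inequality, and since $t^{p}\leq m^{p}+2\omega(t)t$ (consider $t\leq m$ and $t>m$),
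\begin{align*}
f(B^{s})-f(A+X)&\geq-\varepsilon_{k}\left(1+m^{p}+|X|^{p}\right)-C_{k}|Z|^{p}\\
&\geq-\varepsilon_{k}(1+2m^{p})-\nu\,\omega(|X|)|X|-C_{k}|Z|^{p}.
\end{align*}
Here $C_{k}$ depends only on $k$, $n$, $p$, $\nu$, and $M$, and may be taken increasing in $k$. Define $G_{k}(P):=f(P^{s})+C_{k}\gamma_{p}|P^{a}|^{p}$ for $P\in\Mn$, and $F_{k}:=\QC G_{k}$, so that $F_{k}\leq F_{k+1}$. Integrating the last inequality and using (\ref{K}) and (\ref{gain}), we find
\[
f(A)-\varepsilon_{k}(1+2m^{p})\leq F_{k}(A)\leq f(A)\qquad\forall A\in\Ms.
\]
Thus $F_{k}\to f$ on $\Ms$ and $F_{k}(0)\geq-M-\nu(1+\mu^{p})$. Lemma \ref{envelope} completes the proof.
\end{proof}

\end{document}
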